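# Scheduling Equal-Length Jobs with Release Dates on Uniform Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the non-preemptive scheduling of equal-length jobs with release dates on parallel machines of different speeds. For every fixed number of machines, we give polynomial time algorithms for the maximum lateness, the weighted total completion time, the total tardiness and the (weighted) number of late jobs. They also work for batching machines with different capacities. To our knowledge, these problems were open even for two machines without batching. When the number of machines is part of the input, we determine how many distinct speeds make each problem hard. Meeting all due dates is strongly NP-complete for any two fixed distinct speeds. The total completion time can be minimized in polynomial time for two speeds and is strongly NP-hard for three, while its weighted version is strongly NP-hard for two.

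## 1 Introduction

A laboratory that runs one standard test on every incoming sample will often own instruments of several generations. Each sample needs the same work, but the instruments differ in speed and perhaps in capacity. The planner must repeatedly decide whether to start a sample on a slow instrument now or to hold it for a fast one.

Formally, we are given *jobs* $1,\dots,n$ of a common length and *uniform machines* $M_1,\dots,M_m$. Each job must be processed without interruption on one machine. On $M_i$ this takes time $p_i>0$, the common length divided by the speed of $M_i$. Job $j$ cannot start before its *release date* $r_j\ge0$, and it may have a *due date* $d_j$ and a *weight* $w_j\ge 0$. The numbers $p_i,r_j,d_j,w_j$ are integers. We write $\nu$ for the number of distinct speeds.

We also allow *parallel batching*: machine $M_i$ can process up to $b_i\le n$ jobs together, which then start simultaneously and finish $p_i$ time units later. Let $b=\max_i b_i$. The classical model is the case $b=1$.

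Let $S_j$ and $C_j$ be the start and completion times of job $j$. Put $T_j=\max\{0,C_j-d_j\}$, and let $U_j$ be $1$ if $C_j>d_j$ and $0$ otherwise. Our objectives are

- the (weighted) total completion time, $\sum C_j$ and $\sum w_jC_j$;
- the maximum lateness $L_{\max}=\max_j(C_j-d_j)$ and, more generally, $f_{\max}=\max_j f_j(C_j)$ with nondecreasing $f_j$;
- the total tardiness $\sum T_j$;
- the (weighted) number of late jobs, $\sum U_j$ and $\sum w_jU_j$.

Cost functions are assumed to be computable in polynomial time. In three-field notation, the problem with a fixed number of machines is
$$Qm\mid r_j,\ p_j=p,\ p\text{-batch},\ b_i\mid f .$$
We write $Q$ instead of $Qm$ if $m$ is part of the input. The following example shows what changes when speeds differ.

**Example 1.** Let $m=2$, $p_1=1$, $p_2=4$ and $b=1$, with these jobs:

| $j$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
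| $r_j$ | 0 | 1 | 0 | 1 | 0 |
| $d_j$ | 1 | 2 | 3 | 4 | 4 |

Only job 5 can be on time on $M_2$. Hence the only schedule without late jobs runs job 5 on $M_2$ and jobs $1,2,3,4$ in this order on $M_1$, both from time 0.

On identical machines, one may assume that no job is left waiting when the job with the latest due date starts. This start time then splits the other jobs according to their release dates. Here, job 3 has to wait when job 5 starts. Moreover, the release dates along $M_1$ are $0,1,0,1$, so no release date threshold splits this sequence into two nonempty consecutive parts.

After reviewing the literature and our results, we show in Section 2 that a few thresholds can do what a single one cannot. Section 3 builds a dynamic program on this fact. Section 4 treats arbitrarily many machines, and Section 5 concludes. Two reductions are given in the appendices.

### 1.1 Literature

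Dessouky, Lageweg, Lenstra and van de Velde (1990) give fast algorithms for the standard objectives when equal-length jobs without release dates are scheduled on uniform machines. With release dates they solve two cases: the makespan, in $O(n\log n)$ time, and the total completion time, in $O(mn^{2m+1})$ time. Li (2017) considers uniform batching machines with processing set restrictions. With release dates he solves the makespan problem and names the other objectives as future work. We know of no earlier polynomial algorithm for $Q2\mid r_j,p_j=p\mid L_{\max}$ or $Q2\mid r_j,p_j=p\mid\sum w_jC_j$, and of no classification of $Q\mid r_j,p_j=p\mid\sum C_j$. Kravchenko and Werner (2011) survey this family of problems.

Identical machines are much better understood. For arbitrary $m$, Simons (1983) decides in polynomial time whether all due dates can be met and minimizes $\sum C_j$. Brucker and Kravchenko (2005, 2008) handle $\sum T_j$ and $\sum w_jC_j$ by linear programming. For fixed $m$, Baptiste (2000a) and Baptiste et al. (2004) give dynamic programs that cover $\sum w_jC_j$, $\sum T_j$ and $\sum w_jU_j$. Baptiste (2000b) treats a single batching machine. These dynamic programs are the closest predecessors of ours. They split the instance at the start of the job of lowest priority, which is the step that fails in Example 1.

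On the negative side, Heeger and Molter (2025) prove that $P\mid r_j,p_j=p\mid\sum U_j$ is NP-hard, and W[2]-hard with parameter $m$. Simons and Warmuth (1989) prove NP-completeness for close variants of the due date feasibility problem, and Elffers and de Weerdt (2014) do so for one machine and two non-unit job lengths. Our hardness results keep a single job length. Their point is that the number of speeds is bounded; we make no claim of novelty for the feasibility problem with unboundedly many speeds.

Our starting point is the work of Hertrich, Weiß, Ackermann, Heydrich and Krumke (2020) on batching machines *in series* with job-independent processing times. They use three ideas:

1. Jobs can be reassigned among batches without changing the timetable.
2. Each machine has its own polynomial set of candidate times, which extends an observation of Baptiste.
3. A dynamic program can describe the boundary of a partial schedule by one time and one batch occupancy per machine.

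We carry these ideas over to machines *in parallel*. Their program follows a job order that is known in advance, and no such order is available here. We replace it by a separation theorem, which is our main new ingredient. In spirit this resembles the recent algorithm for three-machine scheduling with precedence constraints (OpenAI 2026), which also relies on time intervals whose job sets have short descriptions. We use no result from that work.

### 1.2 Our results

Table 1 summarizes the classification. Our main result is its first column, which also holds with batching. The other columns concern $b=1$.

| Objective | fixed $m$ | any $m$, $\nu=1$ | any $m$, $\nu\le2$ | any $m$, $\nu\le3$ |
|---|---|---|---|---|
| $\sum C_j$ | poly. [D] | poly. [S] | **poly., Thm. 14** | **hard, Thm. 15** |
| $\sum w_jC_j$ | **poly., Cor. 10** | poly. [BK] | **hard, Thm. 16** | **hard** |
| $L_{\max}$ | **poly., Cor. 10** | poly. [S] | **hard, Thm. 13** | **hard** |
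| $\sum T_j$ | **poly., Cor. 10** | poly. [BK] | **hard, Thm. 13** | **hard** |
| $\sum U_j$, $\sum w_jU_j$ | **poly., Cor. 10** | hard [HM] | hard [HM] | hard [HM] |

**Table 1.** Equal-length jobs with release dates on uniform machines. Bold entries are proved here, with NP-hardness in the strong sense. [D] is Dessouky et al., [S] is Simons, [BK] is Brucker and Kravchenko, and [HM] is Heeger and Molter.

## 2 Optimality of Canonical Schedules

We treat the sum objectives together. Each job $j$ is either *rejected* at cost $\pi_j$, or *accepted* and scheduled at cost $f_j(C_j)$. Costs are nonnegative and may be $+\infty$. We call the total cost an *ordered objective* if all $f_j$ are nondecreasing and
$$f_j(c)+f_k(c')\le f_j(c')+f_k(c)\qquad\text{for all } j<k \text{ and } c\le c'. \tag{1}$$
This is essentially the condition of Baptiste (2000a). A smaller index means a higher priority.

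As in Hertrich et al. (2020), we first restrict the start times. Let
$$\Gamma_i=\{r_j+\lambda p_i : 1\le j\le n,\ \lambda\in\{0,\dots,n-1\}\}.$$
A *$\Gamma$-schedule* is a schedule in which every batch on $M_i$ starts at a time in $\Gamma_i$, for all $i$.

**Lemma 2.** *Every schedule can be turned into a $\Gamma$-schedule without increasing any completion time.*

*Proof.* On each machine, take the batches in order and start each as early as possible. Each batch then starts at a release date or at the completion of its predecessor, and it has at most $n-1$ predecessors. ∎

A *slot* is a pair $\sigma=(i,s)$ with $s\in\Gamma_i$. We write $s(\sigma)=s$, $c(\sigma)=s+p_i$ and $b(\sigma)=b_i$. The slot *runs* at the times in $[s(\sigma),c(\sigma))$. A set of slots is *compatible* if no two distinct members on the same machine run at a common time.

Thus a $\Gamma$-schedule assigns the accepted jobs to a compatible set of slots, respecting release dates and capacities. A slot is *used* if it receives a job. An accepted job $j$ is *inside* an accepted job $k$ if $S_k<S_j$ and $C_j<C_k$. This relation is transitive, and it implies that $j$ is on a strictly faster machine than $k$.

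**Definition 3.** A $\Gamma$-schedule is *canonical* if, for all accepted jobs $j<k$ with $r_j\le S_k<S_j$, job $j$ is inside job $k$.

**Lemma 4.** *For every ordered objective, some optimal schedule is canonical.*

*Proof.* There are finitely many $\Gamma$-schedules, and by Lemma 2 one of them is optimal. Among the optimal ones, choose one that maximizes $\sum j\,S_j$, summed over the accepted jobs.

Suppose that $j<k$, $r_j\le S_k<S_j$ and $C_k\le C_j$. Exchange the slots of $j$ and $k$. This is feasible because $r_j\le S_k$ and $r_k\le S_k<S_j$. By (1), the cost does not increase. The sum grows by $(k-j)(S_j-S_k)>0$, a contradiction. ∎

Next we define the objects at which schedules will be split.

**Definition 5.** A *proper cut* $X$ consists of

- a nonempty set $A_X$ of slots on pairwise different machines, all running at time $\tau_X:=\max_{\sigma\in A_X}s(\sigma)$, and
- labels $\ell_X(\sigma)\in\{0,\dots,n\}$ for $\sigma\in A_X$, at most $\nu$ of them nonzero.

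Its *threshold* for job $j$ is
$$\theta_X(j)=\max\{s(\sigma):\sigma\in A_X,\ \ell_X(\sigma)\ge j\},$$
where $\max\emptyset=-\infty$. There are two further cuts, $\bot$ and $\top$, which have no slots. For $\bot$, the time $\tau$ and all thresholds are $-\infty$. For $\top$, they are $+\infty$.

For every cut, $\theta_X(j)$ is nonincreasing in $j$ and at most $\tau_X$.

Fix a canonical schedule. Call an accepted job $k$ *dominant* if all jobs inside it have smaller index. For such a job, put $k_1=k$. As long as some job is inside $k_h$, let $k_{h+1}$ be the one with the largest index. This gives a chain $k_1,\dots,k_z$ with the following properties.

- The speeds strictly increase along the chain, so $z\le\nu$.
- The start times strictly increase, and all slots of the chain run at time $S_{k_z}$.
- We have $k_1>k_2>\dots>k_z$. The first inequality is dominance, and the others follow from transitivity.

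Let $Z_k$ be the proper cut consisting of all used slots that run at time $S_{k_z}$. The slot of $k_h$ gets label $k_h$, and all other slots get label 0. Its time is $\tau_{Z_k}=S_{k_z}$.

**Theorem 6 (separation).** *In a canonical schedule, let $k$ be dominant, let $Z=Z_k$, and let $j\le k$ be accepted.*

*(i) If $r_j\le\theta_Z(j)$, then $S_j\le\theta_Z(j)$.*

*(ii) If $C_j\le\tau_Z$, then $S_j\le\theta_Z(j)$.*

*Proof.* Let $h$ be the largest index with $k_h\ge j$, so that $\theta_Z(j)=S_{k_h}$. Job $j$ is not inside $k_h$: if $h=z$, no job is, and if $h<z$, then $j>k_{h+1}$.

Suppose that $S_j>S_{k_h}$. Then $j\neq k_h$, so $j<k_h$. Under the hypothesis of (i), Definition 3 says that $j$ is inside $k_h$. Under the hypothesis of (ii), we have $C_j\le\tau_Z<C_{k_h}$, and again $j$ is inside $k_h$. Both are contradictions. ∎

Both implications hold trivially for $Z\in\{\bot,\top\}$ and every accepted job.

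Consequently, an accepted job $j\le k$ that is not running at $\tau_Z$ lies before the cut exactly if $r_j\le\theta_Z(j)$. This holds for all such jobs in the whole schedule, so a recursion will not have to remember how it arrived at a cut. In Example 1, the chain of job 5 is $5,3$, and $\tau_{Z_5}=2$. The threshold is 2 for jobs $1,2,3$ and 0 for jobs $4,5$.

## 3 Dynamic Programming for a Fixed Number of Machines

A subproblem consists of the part of a schedule between two cuts. Formally, a *state* is a tuple $(k,X,Y,u)$ in which

- $k\in\{0,\dots,n\}$,
- $X$ and $Y$ are cuts such that $\tau_X<\tau_Y$ and $A_X\cup A_Y$ is compatible, and
- $u$ assigns a number $u(\sigma)\in\{0,\dots,b(\sigma)\}$ to each $\sigma\in A_X\cup A_Y$.

The slots in $A_X\cup A_Y$ are the *boundary slots* of $(X,Y)$, and $u$ says how many of their places the subproblem may fill. We set $u=0$ on all other slots. A slot $\sigma$ is *interior* if $\tau_X<s(\sigma)$ and $c(\sigma)\le\tau_Y$. No boundary slot is interior. The jobs of the state are
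$$\mathcal J(k,X,Y)=\{j\le k:\ \theta_X(j)<r_j\le\theta_Y(j)\}.$$

A *solution* of the state rejects each of these jobs or assigns it to a boundary or interior slot, such that

1. all release dates are respected,
2. a boundary slot $\sigma$ receives at most $u(\sigma)$ jobs, and an interior slot at most $b(\sigma)$, and
3. the used slots and the boundary slots together form a compatible set.

The solutions of the *root state* $(n,\bot,\top,0)$ are exactly the $\Gamma$-schedules.

Let $\mathbf 1_\sigma$ be the indicator function of slot $\sigma$. A *split* of a state $(k,X,Y,u)$ with $k\ge1$ is a tuple $(Z,\sigma,u_1,u_2)$ with the following properties.

- **(S1)** $Z$ is a proper cut, $\sigma\in A_Z$, $r_k\le s(\sigma)$, and both $(k-1,X,Z,u_1)$ and $(k-1,Z,Y,u_2)$ are states.
- **(S2)** Every slot of $A_Z$ is a boundary or interior slot of $(X,Y)$. Every boundary slot of $(X,Y)$ that runs at $\tau_Z$ belongs to $A_Z$.
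- **(S3)** $\theta_X(j)\le\theta_Z(j)\le\theta_Y(j)$ for all $j<k$.
- **(S4)** The function $u_1+u_2+\mathbf 1_\sigma$ equals $u$ on $A_X\cup A_Y$, and is at most $b(\omega)$ on every other slot $\omega\in A_Z$.

We define a value $g$ for each state. Put $g(0,X,Y,u)=0$. If $k\ge1$ and $k\notin\mathcal J(k,X,Y)$, put $g(k,X,Y,u)=g(k-1,X,Y,u)$. Otherwise, $g(k,X,Y,u)$ is the minimum of the following terms.

- **(R)** $\pi_k+g(k-1,X,Y,u)$.
- **(B)** $f_k(c(\sigma))+g(k-1,X,Y,u-\mathbf 1_\sigma)$, for each boundary slot $\sigma$ with $u(\sigma)\ge1$ and $r_k\le s(\sigma)$.
- **(S)** $f_k(c(\sigma))+g(k-1,X,Z,u_1)+g(k-1,Z,Y,u_2)$, for each split $(Z,\sigma,u_1,u_2)$.

> **Algorithm 1**
>
> *Input:* an instance with an ordered objective.
> *Output:* an optimal schedule, if one of finite cost exists.
>
> 1. Set $g=0$ on all states with $k=0$.
> 2. For $k=1,\dots,n$, evaluate the recurrence on all states with first entry $k$, and store a minimizing term for each.
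> 3. If the root state has finite value, follow the stored terms from it to assemble a schedule.

Lemma 7 shows that the recurrence produces only feasible solutions, and Lemma 8 shows that it reaches the optimum. Theorem 9 combines them with the running time analysis.

**Lemma 7.** *If $g(k,X,Y,u)$ is finite, the state has a solution of this cost.*

*Proof.* We use induction on $k$. For $k=0$ there are no jobs. If $k\notin\mathcal J(k,X,Y)$, the job set is the same as for $k-1$. If the minimum is attained by (R) or (B), take the solution given by induction and reject $k$ or place it in $\sigma$, respectively.

Suppose a split attains the minimum. Combine the solutions of the two smaller states and place $k$ in $\sigma$. By (S3), the sets $\{k\}$, $\mathcal J(k-1,X,Z)$ and $\mathcal J(k-1,Z,Y)$ partition $\mathcal J(k,X,Y)$. So the cost is as claimed, and release dates are respected.

Call the interior slots of $(X,Z)$ *left* and those of $(Z,Y)$ *right*. Left and right slots are interior for $(X,Y)$ and do not belong to $A_X\cup A_Z\cup A_Y$. No left slot shares a time with a right slot. Together with (S2) and (S4), this shows that only boundary and interior slots of $(X,Y)$ are used and that all capacities are respected.

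It remains to check compatibility. The set $A_X\cup A_Z\cup A_Y$ is compatible, because the union of any two of its three parts is. The used left slots are compatible with each other and with $A_X\cup A_Z$ by induction. If a slot $\omega\in A_Y$ shares a time with a left slot, then it runs before $\tau_Z$ and also at $\tau_Y>\tau_Z$. Hence it runs at $\tau_Z$, and $\omega\in A_Z$ by (S2). So $A_Y$ causes no further conflict with left slots. The argument for right slots and $A_X$ is symmetric. ∎

**Lemma 8.** *The value $g(n,\bot,\top,0)$ is at most the optimal cost.*

*Proof.* Fix an optimal canonical schedule, to which all used slots and all cuts $Z_k$ below refer. Call a job *interior* if it is accepted and its slot is interior. Call a triple $(k,X,Y)$ with $\tau_X<\tau_Y$ *good* if

- each of $X$ and $Y$ is $\bot$, $\top$, or $Z_{k'}$ for some dominant job $k'>k$, and
- every interior job of $(X,Y)$ has index at most $k$.

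For a good triple, Theorem 6 applies to both cuts and all accepted jobs $j\le k$. Moreover, the boundary slots are exactly the used slots running at $\tau_X$ or $\tau_Y$. This gives three facts.

*(a) A used slot $\sigma$ with $c(\sigma)>\tau_X$ and $s(\sigma)\le\tau_Y$ is a boundary or interior slot.* If it is not interior, it runs at $\tau_X$ or at $\tau_Y$.

*(b) Every accepted job $j\in\mathcal J(k,X,Y)$ is in a boundary or interior slot.* Theorem 6(i) for $Y$ gives $S_j\le\theta_Y(j)\le\tau_Y$. Since $S_j\ge r_j>\theta_X(j)$, Theorem 6(ii) for $X$ gives $C_j>\tau_X$. Now apply (a).

*(c) Every interior job $j$ belongs to $\mathcal J(k,X,Y)$.* We have $j\le k$. Since $S_j>\tau_X\ge\theta_X(j)$, Theorem 6(i) gives $r_j>\theta_X(j)$. Since $C_j\le\tau_Y$, Theorem 6(ii) gives $r_j\le S_j\le\theta_Y(j)$.

For a good triple and each boundary slot $\sigma$, let $u(\sigma)$ be the number of jobs of $\mathcal J(k,X,Y)$ in $\sigma$. Then $(k,X,Y,u)$ is a state. We show by induction on $k$ that its value is at most the cost of the jobs of $\mathcal J(k,X,Y)$ in the fixed schedule. This proves the lemma, since $(n,\bot,\top)$ is good. The case $k=0$ is clear.

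Suppose first that $k$ is not an interior job. Then $(k-1,X,Y)$ is good. By (b), job $k$ lies outside $\mathcal J(k,X,Y)$, or is rejected, or is in a boundary slot. In each case the corresponding rule of the recurrence and the induction hypothesis give the claim.

Now suppose that $k$ is interior. By (c), it belongs to $\mathcal J(k,X,Y)$. Every job inside $k$ is interior too and therefore has smaller index. So $k$ is dominant, and all jobs of its chain are interior. Let $Z=Z_k$ and let $\sigma$ be the slot of $k$. Since $\sigma$ runs at $\tau_Z$, we have $\tau_X<\tau_Z<\tau_Y$.

The triples $(k-1,X,Z)$ and $(k-1,Z,Y)$ are good, because their interior jobs are interior for $(X,Y)$ and different from $k$. Let $u_1$ and $u_2$ be their counting functions. We check that $(Z,\sigma,u_1,u_2)$ is a split.

Property (S1) is immediate, and (S2) follows from (a) and the definition of $Z_k$. For (S3), let $j<k$. Then $\theta_Z(j)=S_{j'}$ for a chain job $j'$ with $j\le j'\le k$. As $j'$ is interior, Theorem 6(ii) for $Y$ and the monotonicity of $\theta_Y$ give
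$$\theta_X(j)\le\tau_X<S_{j'}\le\theta_Y(j')\le\theta_Y(j).$$
By (S3), job $k$ and the two smaller job sets partition $\mathcal J(k,X,Y)$. By (b), a job of either smaller set that lies in a slot of $A_X\cup A_Z\cup A_Y$ lies in a boundary slot of its own state. Thus $u_1+u_2+\mathbf 1_\sigma$ counts the jobs of $\mathcal J(k,X,Y)$ in each of these slots, which gives (S4).

The claim now follows from term (S) and the induction hypothesis. ∎

**Theorem 9.** *For fixed $m$, Algorithm 1 minimizes any ordered objective with $O(n^{6m+3\nu+2}\,b^{4m})$ arithmetic operations and cost evaluations. Without batching, this is $O(n^{9m+2})$.*

*Proof.* Correctness follows from Lemmas 7 and 8. Since $|\Gamma_i|\le n^2$, there are $O(n^{2m+\nu})$ cuts.

The terms (S) dominate the work. For each $k$, enumerate the three cuts $X,Y,Z$, the slot $\sigma\in A_Z$, and the functions $u_1,u_2$. Each function has at most $(b+1)^{2m}$ possibilities, and (S4) then determines $u$. Checking a candidate takes $O(n)$ operations. Multiplying these counts gives the bound. The last statement uses $\nu\le m$. ∎

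### 3.1 Application to the standard objectives

**Corollary 10.** *For every fixed $m$, the problem $Qm\mid r_j,\ p_j=p,\ p\text{-batch},\ b_i\mid f$ is solvable in polynomial time for*
$$f\in\Big\{\sum w_jC_j,\ \sum T_j,\ \sum U_j,\ \sum w_jU_j,\ L_{\max},\ f_{\max}\Big\}.$$

*Proof.* For $\sum w_jC_j$, number the jobs by nonincreasing weights. For $\sum T_j$, number them by nondecreasing due dates. In both cases, $f_j-f_k$ is nondecreasing for $j<k$, which is (1). Set $\pi_j=\infty$.

For $\sum w_jU_j$, number the jobs by nondecreasing due dates. Set $\pi_j=w_j$, and let $f_j(c)$ be $0$ for $c\le d_j$ and $\infty$ otherwise. If the right side of (1) is finite, then $c\le c'\le d_j\le d_k$, so the left side is 0. The rejected jobs are appended at the end of the schedule.

For $f_{\max}$, including $L_{\max}$, Lemma 2 shows that the optimum is one of the at most $mn^3$ values $f_j(c(\sigma))$. To test a value $y$, let $d_j$ be the latest completion time $c$ of a slot with $f_j(c)\le y$, or 0 if there is none. Then $y$ is achievable exactly if the minimum number of late jobs is zero. A binary search needs $O(\log n)$ such tests. ∎

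## 4 Arbitrarily Many Machines

From now on, $m$ is part of the input and $b=1$. By Lemma 2 we may assume that all start times are integers.

### 4.1 Due dates

Fix integers $1\le\alpha<\beta$. We reduce 3-SAT to meeting all due dates on *fast* machines of speed $\beta$ and *slow* machines of speed $\alpha$. As in Heeger and Molter (2025), information is stored in the offsets of almost fully loaded machines, and these offsets can only grow.

**Lanes and positions.** Take a formula with three literals per clause. Create one *lane* for each variable $v$ and two lanes $c,c'$ for each clause $c$. Number the lanes $0,\dots,N-1$. Lane $a$ has a fast machine $x_a$ and a slow machine $y_a$. The literal $v$ is represented by the machine $\mu(v)=x_v$, and the literal $\neg v$ by $\mu(\neg v)=y_v$.

Put $P=2N$, and let the common job length be $\Lambda=\alpha\beta P$. The processing times are then $p=\alpha P$ on fast machines and $q=\beta P$ on slow machines. Both divide $\Lambda$, and $2p\le\Lambda$. Let $H=4(G+2)\Lambda$, where $G$ is the number of tests listed below.

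A machine of lane $a$ with processing time $p'$ has the *positions*
$$[\,2a+tp',\ 2a+(t+1)p'\,],\qquad t=0,\dots,H/p'-1.$$
All endpoints are even, and an endpoint modulo $P$ determines the lane. A job *occupies* a position if it runs on that machine either exactly in this interval or one unit later. In the second case, the position is *delayed*.

**Tests.** A *test* is a pair $(F^+,F^-)$ of sets of machines, each contained in one lane. It will enforce that some machine of $F^+$ is delayed or some machine of $F^-$ is not. We use four groups of tests, in this order:

1. $(\{x_c,y_c\},\emptyset)$ for each clause $c$;
2. $(\{x_{c'},y_{c'}\},\{y_c\})$ for each clause $c$;
3. $(\{\mu(l_1)\},\{x_c\})$, $(\{\mu(l_2)\},\{x_{c'}\})$ and $(\{\mu(l_3)\},\{y_{c'}\})$ for each clause $c=l_1\vee l_2\vee l_3$;
4. $(\emptyset,\{x_v,y_v\})$ for each variable $v$.

Consider the $h$-th test, $1\le h\le G$, and put $t_0=4h\Lambda$. Let $a$ and $a'$ be the lanes of $F^+$ and $F^-$, using lane 0 for an empty set. Define
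$$s=\begin{cases}t_0+2a+p&\text{if }F^+=\{x_a\},\\ t_0+2a&\text{otherwise,}\end{cases}\qquad e=\begin{cases}t_0+3\Lambda+2a'-p&\text{if }F^-=\{x_{a'}\},\\ t_0+3\Lambda+2a'&\text{otherwise.}\end{cases}$$
On each machine of $F^+$, the test *reserves* the position starting at $s$, called a *left* position. On each machine of $F^-$, it reserves the position ending at $e$, called a *right* position. We have $t_0\le s<t_0+2\Lambda\le e$ and $e+1<t_0+4\Lambda$. Left positions end before $t_0+2\Lambda$, and right positions start no earlier than that time.

**Jobs.** We specify a job by its window $[r_j,d_j]$. Each unreserved position $[s',e']$ has a *default job* with window $[s',e'+1]$. Each test has one *tight job* with window $[s+1,e]$, and $|F^+|+|F^-|-1$ *loose jobs* with window $[s,e+1]$. So there are as many jobs as positions.

A loose job fits every position reserved by its test, whether delayed or not. The tight job fits a left position exactly if it is delayed, and a right position exactly if it is not.

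**Lemma 11.** *In a schedule without late jobs, machines of equal speed can be renamed so that every position is occupied by exactly one job. Each unreserved fast position is occupied by its own default job. If a position is delayed, so are all later positions on its machine.*

*Proof.* All windows lie in $[0,H+P-1]$. Hence a machine with processing time $p'$ processes at most $H/p'$ jobs, and by counting it processes exactly that many. Its job with $t$ predecessors starts at $tp'+o$, where the *offset* $o$ lies in $\{0,\dots,P-1\}$ and is nondecreasing in $t$.

The window of a default job of a fast position has length $p+1<q$, so this job runs on a fast machine. The default job of the first position of $x_a$ is therefore the first job of a fast machine, with offset $2a$ or $2a+1$. Rename that machine $x_a$.

Likewise, the last job on $x_a$ is the default job of the last position of some $x_{\psi(a)}$, where $\psi$ is a permutation. Since offsets do not decrease, $2\psi(a)+1\ge2a$. Thus $\psi(a)\ge a$ for all $a$, and $\psi$ is the identity. All offsets on $x_a$ are therefore $2a$ or $2a+1$, so its jobs occupy its positions. Distinct fast positions have distinct even left endpoints, so their default jobs occupy their own positions.

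All reserved positions lie in $[4\Lambda,H-4\Lambda]$. The default job of the first or last position of a slow machine could thus reach only unreserved fast positions, and these are taken. So these jobs run on slow machines, and the same renaming argument applies to the slow machines. The final assertion is the monotonicity of offsets. ∎

**Lemma 12.** *In such a schedule, each tight job occupies a position reserved by its own test.*

*Proof.* A tight job with window $[s+1,e]$ occupies a position $\omega\subseteq[s,e]$. No other test reserves a position in this interval. Suppose that $\omega$ is unreserved. By Lemma 11, it is slow.

The default job of $\omega$ then occupies another position $\omega'$. Since all endpoints are even, $\omega'\subseteq\omega$ as intervals. Hence $\omega'$ is fast. By Lemma 11 it is reserved, necessarily by the present test.

If $\omega'$ is a left position, then $x_a\in F^+$ and $\omega$ also starts at $s$. Reducing modulo $P$ shows that $\omega$ belongs to $y_a$, so $q$ divides $s-2a$. Since $q$ does not divide $t_0+p$, we have $F^+\ne\{x_a\}$. Thus $F^+=\{x_a,y_a\}$ and $\omega$ is reserved, a contradiction.

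If $\omega'$ is a right position, the same argument applies to the endpoint $e$, because $q$ does not divide $t_0+3\Lambda-p$. ∎

**Theorem 13.** *For any two fixed distinct rational speeds, it is strongly NP-complete to decide whether equal-length jobs with release dates can all meet their due dates on machines with these speeds. Hence $Q\mid r_j,p_j=p\mid L_{\max}$ and $Q\mid r_j,p_j=p\mid\sum T_j$ are strongly NP-hard for $\nu=2$.*

*Proof.* Membership in NP is clear. After scaling, the speeds are integers $\alpha<\beta$. The construction has polynomially many jobs, and all its numbers are polynomially bounded.

Suppose that no job is late. By Lemma 12, each test has a delayed left position or an undelayed right position. The tests use disjoint time intervals in the stated order, and delays persist by Lemma 11.

Fix a clause $c$. After group 1, one of $x_c,y_c$ is delayed. After group 2, one of $x_c,x_{c'},y_{c'}$ is delayed. After group 3, the machine of some literal of $c$ is delayed. By group 4, no variable has both of its machines delayed at that point. Making the literals of these delayed machines true therefore satisfies the formula.

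Conversely, take a satisfying assignment and mark the machines of the true literals. For each clause $c=l_1\vee l_2\vee l_3$, mark $x_c$ if $l_1$ is true. Otherwise mark $y_c$, and also mark $x_{c'}$ if $l_2$ is true and $y_{c'}$ if it is not. Delay exactly the positions of the marked machines.

Each test then has a marked machine in $F^+$ or an unmarked machine in $F^-$. Put its tight job in the corresponding reserved position and its loose jobs in the others. Put each default job in its own position. No job is late. ∎

### 4.2 Total completion time

For $\sum C_j$, two speeds are still easy. Linear programs that count job starts were used for identical machines by Brucker and Kravchenko (2008). A change of sign accommodates a second speed.

**Theorem 14.** *The problem $Q\mid r_j,p_j=p\mid\sum C_j$ is solvable in polynomial time for $\nu\le2$.*

*Proof.* Let there be $m_1$ machines with processing time $p$ and $m_2$ with processing time $q$. Let $t_1<\dots<t_K$ be the elements of $\bigcup_i\Gamma_i$, so that $K\le2n^2$. Let $N_k$ be the number of jobs released by time $t_k$. Let $k'$ and $k''$ be the numbers of indices $l$ with $t_l\le t_k-p$ and $t_l\le t_k-q$, respectively.

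The variables $x_k$ and $y_k$ count the jobs started by time $t_k$ on the two machine types, with $x_0=y_0=0$. We minimize
$$\sum_{k=1}^K\big[(t_k+p)(x_k-x_{k-1})+(t_k+q)(y_k-y_{k-1})\big]$$
subject to $x_K+y_K=n$ and, for $k=1,\dots,K$,
$$x_{k-1}\le x_k,\quad y_{k-1}\le y_k,\quad x_k-x_{k'}\le m_1,\quad y_k-y_{k''}\le m_2,\quad x_k+y_k\le N_k .$$

Every $\Gamma$-schedule gives an integral solution of equal cost. Conversely, an integral solution specifies $n$ processing intervals. At most $m_1$ intervals of the first type and $m_2$ of the second run at any time, so they can be placed on the machines greedily in order of their start times.

As in Lemma 1 of Hertrich et al. (2020), we now assign the jobs in order of release dates to the intervals in order of start times. If the $h$-th interval starts at $t_k$, then $h\le x_k+y_k\le N_k$, so its job has been released.

Finally, substitute $-y_k$ for $y_k$. Every constraint then has at most one coefficient $+1$, at most one coefficient $-1$, and no other nonzero coefficient. Such a matrix is totally unimodular, so an integral optimum can be found by linear programming. ∎

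A third speed, or the presence of weights, makes the problem hard. Both of the following results reduce from Vertex Cover and use slightly different speeds, so that the machines drift past one another. The proofs are in the appendices.

**Theorem 15.** *The problem $Q\mid r_j,p_j=p\mid\sum C_j$ is strongly NP-hard for $\nu\le3$.*

**Theorem 16.** *The problem $Q\mid r_j,p_j=p\mid\sum w_jC_j$ is strongly NP-hard for $\nu\le2$.*

## 5 Conclusions and Future Work

For equal-length jobs with release dates, every objective in Table 1 can be minimized in polynomial time on a fixed number of uniform machines, even with batching. The reason is that an optimal schedule can be split using at most one release date threshold per speed. For arbitrarily many machines, the table gives the smallest number of speeds at which each objective becomes NP-hard, assuming P ≠ NP.

Algorithm 1 is a complexity result and is far from practical: for two machines without batching, its bound is $O(n^{20})$. A much faster algorithm for $Q2\mid r_j,p_j=p\mid L_{\max}$ would be of interest. For $\sum U_j$, the exponent must grow with $m$ unless FPT = W[2] (Heeger and Molter 2025). We do not know whether it must also grow for $L_{\max}$ or $\sum C_j$.

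Our algorithm does not cover the weighted total tardiness, which in general violates (1). Finally, the speeds in Theorems 15 and 16 depend on the instance, unlike those in Theorem 13. We leave open whether they can be fixed in advance.

## Appendix A: Proof of Theorem 15

We first describe a framework for both reductions. A *round instance* is given by nonnegative integers $a_i,\delta_i$ for $i=1,\dots,m$, a last round $R$, and a budget $B\ge0$. Put $\varphi_i(t)=a_i+t\delta_i$.

For each $i$ and each *round* $t=0,\dots,R$, there is a job $J_{i,t}$ with an integer weight $w_{i,t}\ge1$ and an integer *release offset* $\rho_{i,t}\ge0$. Unless stated otherwise, $w_{i,t}=1$ and $\rho_{i,t}=\varphi_i(t)$. We always have $\rho_{i,0}=a_i$. Define
$$\Phi_0=\sum_{i,t}w_{i,t}\,\varphi_i(t+1),\qquad P=\Phi_0+B+1 .$$
Machine $M_i$ has processing time $P+\delta_i$, and job $J_{i,t}$ is released at $tP+\rho_{i,t}$. Writing $C_{i,t}$ for its completion time, put
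$$\Phi=\sum_{i,t}w_{i,t}\big(C_{i,t}-(t+1)P\big).$$
This differs from the weighted total completion time by a constant. A schedule is *cheap* if $\Phi\le\Phi_0+B$.

In both reductions all these numbers are polynomially bounded, and there are at most three distinct processing times. Taking their product as the job length gives polynomially bounded integer speeds.

**Lemma 17.** *In a cheap schedule, each machine processes exactly one job of each round, in the order of the rounds. Let $M_i$ begin with job $J_{\lambda(i),0}$, and let it start its job of round $t$ at time $tP+o_i(t)$. Then the* delay
$$\varepsilon_i(t)=o_i(t)-a_{\lambda(i)}-t\delta_i$$
*is a nonnegative integer, is nondecreasing in $t$, and satisfies*
$$\sum_i\big(C_{i,t}-(t+1)P\big)=\sum_i\varphi_i(t+1)+\sum_i\varepsilon_i(t). \tag{2}$$

*Proof.* A job of round $t$ that starts at time $S$ contributes at least $S-tP\ge0$ to $\Phi$. As $\Phi<P$, it starts in $[tP,(t+1)P)$. All processing times are at least $P$, so the $m$ jobs of a round use different machines.

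We have $o_i(0)\ge a_{\lambda(i)}$ and $o_i(t+1)\ge o_i(t)+\delta_i$, which gives the properties of $\varepsilon_i$. The left side of (2) equals $\sum_i(o_i(t)+\delta_i)$, and (2) follows because $\lambda$ is a permutation. ∎

If $\delta_{\lambda(i)}=\delta_i$ for all $i$, we can rename machines of equal speed so that $\lambda$ is the identity. Then $o_i(t)=\varphi_i(t)+\varepsilon_i(t)$. Conversely, any nonnegative, nondecreasing delays define a timetable without overlaps by this formula.

**Construction.** Vertex Cover is NP-hard on graphs given with a proper 3-colouring. Indeed, subdividing every edge twice increases the minimum cover size by the number of edges (Poljak 1974). The old vertices can then get colour 0, and the two new vertices on each edge colours 1 and 2.

Let $\kappa$ be the bound on the cover size. Number the vertices $1,\dots,m$ so that their colours $\gamma_v\in\{0,1,2\}$ are nonincreasing. Put $\bar a_v=4v+1$ if $\gamma_v=1$, and $\bar a_v=4v$ otherwise. Set
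$$T=4m,\quad R=(\kappa+1)T,\quad B=\kappa(R+1),\quad D=B+1,\quad a_v=D\bar a_v,\quad \delta_v=D\gamma_v .$$

For an edge $uv$ with $u<v$, we have $\gamma_u>\gamma_v$. The functions $\varphi_u$ and $\varphi_v$ agree at
$$t_{uv}=\frac{\bar a_v-\bar a_u}{\gamma_u-\gamma_v},$$
which is an integer between 2 and $T$.

No three of the functions agree at a common point. Three such vertices would need distinct colours $0,1,2$. Calling them $v_0,v_1,v_2$, we would get $\bar a_{v_0}+\bar a_{v_2}=2\bar a_{v_1}$, which is impossible modulo 4.

For each edge $uv$ with $u<v$, increase the release offset of $J_{u,t_{uv}}$ by one. All weights are 1.

**From a cover to a schedule.** Let $K$ be a cover with $|K|\le\kappa$. In all rounds, give delay 1 to the machines of $K$ and delay 0 to the others. Assign $J_{v,t}$ to $M_v$, with one exception: for each edge $uv$ with $u<v$ and $u\notin K$, exchange the jobs of $M_u$ and $M_v$ in round $t_{uv}$.

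In this case $v\in K$, so both release dates are met. The exchanged pairs are disjoint because no three functions meet. Finally, $\Phi-\Phi_0=|K|(R+1)\le B$.

**From a schedule to a cover.** In a cheap schedule, (2) gives $\sum_{i,t}\varepsilon_i(t)\le B$. Suppose $M_i$ processes $J_{v,t}$. The difference $o_i(t)-\varphi_v(t)$ is nonnegative, and these differences sum to $\sum_i\varepsilon_i(t)\le B$ over round $t$. Hence both $\varphi_v(t)$ and $a_{\lambda(i)}+t\delta_i$ lie in $[o_i(t)-B,\ o_i(t)]$. Both are multiples of $D>B$, so
$$\varphi_v(t)=a_{\lambda(i)}+t\delta_i. \tag{3}$$

For $t=1$, this gives $|\bar a_v-\bar a_{\lambda(i)}|\le2$. Distinct values $\bar a$ differ by at least 3, so $v=\lambda(i)$ and $\delta_i=\delta_{\lambda(i)}$. We may therefore take $\lambda$ to be the identity.

By (3), job $J_{u,t_{uv}}$ now runs on $M_u$ or $M_v$, and its increased release offset gives that machine a delay of at least 1. So $K=\{v:\varepsilon_v(T)\ge1\}$ is a cover. Each of its vertices contributes at least $R-T+1=\kappa T+1$ to the total delay. Since $(\kappa+1)(\kappa T+1)=B+1$, we get $|K|\le\kappa$. ∎

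## Appendix B: Proof of Theorem 16

**Construction.** Let $(V,E)$ be a graph and $\kappa$ a bound on the cover size. Number the vertices $1,\dots,|V|$ and the edges $|V|+1,\dots,m$. We build a round instance with one machine for each vertex and each edge. Put
$$D=2|E|+\kappa+3,\qquad R=mD,\qquad W=mR+1,\qquad B=W(|E|+\kappa+1)-1 .$$
Let $a_i=iD$ for all $i$. Let $\delta_v=1$ for vertices and $\delta_e=0$ for edges.

For an edge $e=uv$, named so that $u>v$, define
$$t_e=(e-u)D,\qquad t'_e=(e-v)D-2 .$$
Then $0<t_e<t'_e<R$, $\varphi_u(t_e)=a_e$ and $\varphi_v(t'_e)=a_e-2$.

All jobs of round $R$ get weight $W$. For each edge $e$, the following jobs get special data:

| Job | Release offset | Weight |
|---|---|---|
| $J_{e,0}$ | $a_e$ | $1+WD$ |
| $J_{e,t_e}$ | $a_e+1$ | $1$ |
| $J_{e,t'_e}$ | $a_e-1$ | $1+W$ |
| $J_{e,R}$ | $a_e+1$ | $W$ |

Define the integers
$$\zeta_e=C_{e,0}-P-a_e\ge0,\qquad \eta_e=C_{e,t'_e}-(t'_e+1)P-a_e\ge-1 .$$
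For a schedule with the structure described in Lemma 17, equation (2) gives
$$\Phi-\Phi_0=\sum_{t<R}\sum_i\varepsilon_i(t)+W\Big(\sum_i\varepsilon_i(R)+\sum_e\eta_e+D\sum_e\zeta_e\Big). \tag{4}$$

**From a cover to a schedule.** Let $K$ be a cover with $|K|\le\kappa$. In all rounds, a vertex machine has delay 1 if its vertex is in $K$, and delay 0 otherwise. Assign $J_{i,t}$ to $M_i$, and then treat each edge $e=uv$ as follows.

- If $u\in K$, give $M_e$ delay 0 before round $R$ and delay 1 in round $R$. Exchange the jobs of $M_u$ and $M_e$ in round $t_e$.
- If $u\notin K$, then $v\in K$. Give $M_e$ delay 0 in round 0 and delay 1 afterwards. Exchange the jobs of $M_v$ and $M_e$ in round $t'_e$.

The pairs exchanged in any one round are disjoint, all release dates are met, and $\zeta_e=\eta_e=0$ for all $e$. By (4), $\Phi-\Phi_0\le mR+W(|E|+\kappa)=B$.

**From a schedule to a cover.** In a cheap schedule, (4) and integrality give
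$$\sum_i\varepsilon_i(R)+\sum_e\eta_e+D\sum_e\zeta_e\le|E|+\kappa. \tag{5}$$
Since $\eta_e\ge-1$, it follows that $\sum_i\varepsilon_i(R)+D\sum_e\zeta_e\le D-3$. Thus all delays are at most $D-3$, and all $\zeta_e$ are zero. Hence the jobs $J_{e,0}$ run on the $|E|$ machines with $\delta_i=0$, and we may take $\lambda$ to be the identity.

Fix an edge $e=uv$, and let $t\in\{t_e,R\}$. Since $D$ divides $t$, all $\varphi_i(t)$ are multiples of $D$, and no release offset in round $t$ has been lowered. The jobs $J_{i,t}$ with $\varphi_i(t)>a_e$ have release offsets above $a_e$, and so does $J_{e,t}$.

By counting, some machine $M_i$ with $\varphi_i(t)\le a_e$ has $o_i(t)>a_e$. Its delay is less than $D$, so $\varphi_i(t)=a_e$. For $t=R$, this forces $i=e$. For $t=t_e$, it forces $i\in\{u,e\}$. Therefore
$$\varepsilon_e(R)\ge1\qquad\text{and}\qquad \varepsilon_u(t_e)+\varepsilon_e(t_e)\ge1. \tag{6}$$

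Now let $M_i$ process $J_{e,t'_e}$. Then $o_i(t'_e)\ge a_e-1$, so $\varphi_i(t'_e)>a_e-D$. All values $\varphi_i(t'_e)$ are congruent to $0$ or $-2$ modulo $D$. Since $\eta_e=o_i(t'_e)+\delta_i-a_e$, only three cases are possible.

- If $i=v$, then $\varepsilon_v(t'_e)\ge1$ and $\eta_e=\varepsilon_v(t'_e)-1\ge0$.
- If $i=e$, then $\eta_e=\varepsilon_e(t'_e)\ge0$. If moreover $\eta_e=0$, then $\varepsilon_e(t_e)=0$, and (6) gives $\varepsilon_u(t_e)\ge1$.
- Otherwise $\varphi_i(t'_e)>a_e$, and $\eta_e\ge1$.

Let $K=\{v\in V:\varepsilon_v(R)\ge1\}$. We have shown that every $\eta_e$ is nonnegative and that $K$ covers each edge with $\eta_e=0$. By (5) and (6),
$$|K|+|\{e:\eta_e\ge1\}|\le\kappa .$$
Adding one endpoint of each edge with $\eta_e\ge1$ turns $K$ into a vertex cover of size at most $\kappa$. ∎
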